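\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Prescribing Hodge and Maxwell Eigenvalues with Their Multiplicities in a Euclidean Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the finite inverse spectral problem for the Hodge Laplacian on coexact $p$-forms, $1\le p\le N-2$, in smooth domains of $\R^N$, $N\ge3$. Any finite lists of positive numbers, with arbitrary repetitions, are the first eigenvalues of one domain, simultaneously in all these degrees. The volume and the isotopy class of the domain can also be chosen, and the domain can be placed in any connected open set of larger volume. In particular, the first resonant frequencies of a perfectly conducting cavity diffeomorphic to a ball, and their multiplicities, are subject to no constraint. The proof combines the asymptotic analysis of thin handles of different dimensions with a choice of basis in a lattice of harmonic forms, realized by sliding the handles over each other.

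\smallskip
\noindent 2020 AMS subject classifications: 35P15, 58J50, 35Q61, 35B25.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth domain, that is, a bounded connected open set with $C^\infty$ boundary, and let $\nu$ be its outer normal. For $p\in\{0,\dots,N-1\}$, we look for real $p$-forms $\varphi$ solving
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\delta d\varphi=\mu\varphi,\quad \delta\varphi=0&\hbox{ in }\Omega,\\[4pt]
\iota_\nu\varphi=0,\quad \iota_\nu d\varphi=0&\hbox{ on }\partial\Omega.
\end{array}\right.
\end{equation}
The positive eigenvalues of (\ref{pb}), repeated according to multiplicity, form a sequence
$$0<\mu_{p,1}(\Omega)\le\mu_{p,2}(\Omega)\le\cdots\to+\infty.$$
The positive spectrum of the Hodge Laplacian on $p$-forms, with absolute boundary conditions, consists of the numbers $\mu_{p-1,k}$ and $\mu_{p,k}$ (see \cite{S}). The $\mu_{0,k}$ are the positive Neumann eigenvalues, and the $\mu_{N-1,k}$ are the Dirichlet eigenvalues. If $N=3$, the $\mu_{1,k}$ are the positive eigenvalues of the Maxwell problem in a perfectly conducting cavity:
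\begin{equation}\label{maxwell}
\left\{\begin{array}{ll}
\operatorname{curl}\operatorname{curl}E=\mu E,\quad\operatorname{div}E=0&\hbox{ in }\Omega,\\[4pt]
E\times\nu=0&\hbox{ on }\partial\Omega.
\end{array}\right.
\end{equation}

We ask which finite lists can open these sequences, when the metric is Euclidean and only the shape of $\Omega$ may vary. Colin de Verdi\`ere \cite{C2} answered this question for $p=0$. For $1\le p\le N-2$, Guerini \cite{G} obtained lists without repetitions. We obtain all lists.

Below, $|\cdot|$ denotes volume. Two domains are called isotopic if one is the image of the other under a diffeomorphism of $\R^N$ isotopic to the identity. We fix an integer $m\ge1$, a number $\Lambda>0$ and, for each $p\in\{0,\dots,N-2\}$, a list
$$0<a_{p,1}\le a_{p,2}\le\dots\le a_{p,m}.$$
The property to be achieved in degree $p$ is
\begin{equation}\label{goal}
\mu_{p,k}(\Omega)=a_{p,k}\quad\hbox{for }k=1,\dots,m,\qquad \mu_{p,m+1}(\Omega)>\Lambda.
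\end{equation}

Our main result concerns domains of prescribed volume.

\begin{Theorem}\label{TH1}
Let $\Omega_0\subset\R^N$ be a smooth domain and let $V>0$. Then there is a smooth domain $\Omega$, isotopic to $\Omega_0$ and of volume $V$, such that (\ref{goal}) holds for every $p\in\{1,\dots,N-2\}$.
\end{Theorem}

For example, take $N=3$, a ball $\Omega_0$, and $a_{1,1}=\dots=a_{1,m}<\Lambda$. One gets a smooth cavity, diffeomorphic to a ball, in which the first eigenvalue of (\ref{maxwell}) has a given value and multiplicity exactly $m$.

The range of degrees in Theorem \ref{TH1} cannot be enlarged. At fixed volume, $\mu_{0,1}$ is bounded above by the Szeg\H o--Weinberger inequality, and $\mu_{N-1,1}$ is bounded below by the Faber--Krahn inequality (see \cite{He}).

One can also require $\Omega$ to lie in a given container.

\begin{Theorem}\label{TH2}
Let $Q\subset\R^N$ be a connected open set with $|Q|>V$. Then the domain in Theorem \ref{TH1} can be chosen with $\overline\Omega\subset Q$.
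\end{Theorem}

Thus any bounded cavity can be tuned to any finite list of frequencies by inserting a conductor of arbitrarily small volume.

If the volume is left free, the two extreme degrees can be controlled too.

\begin{Theorem}\label{TH3}
{\rm (i)} For every smooth domain $\Omega_0$, there is a smooth domain $\Omega$ isotopic to $\Omega_0$ such that (\ref{goal}) holds for every $p\in\{1,\dots,N-2\}$, while $\mu_{0,1}(\Omega)>\Lambda$ and $\mu_{N-1,1}(\Omega)>\Lambda$.

{\rm (ii)} There is a smooth domain $\Omega$ such that (\ref{goal}) holds for every $p\in\{0,\dots,N-2\}$, while $\mu_{N-1,1}(\Omega)>\Lambda$.
\end{Theorem}

By (i), for any given $p\in\{1,\dots,N-1\}$, the first $m$ positive eigenvalues of the full Hodge Laplacian on $p$-forms are arbitrary. In (ii) we do not prescribe the topology of $\Omega$. The degree $N-1$ cannot be added to (ii), since the first Dirichlet eigenvalue of a domain is simple.

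To sum up:

$\bullet$ in the degrees $1,\dots,N-2$, all finite lists occur simultaneously, whatever the volume and the isotopy class;

$\bullet$ the degree $0$ can be included if the volume and the topology are left free;

$\bullet$ the degree $N-1$ is the only one in which some finite list is impossible.
\medskip

In Section \ref{S2} we attach thin handles of different dimensions to a fixed body. As in the scalar junction problem of \cite{GS}, the thicknesses are chosen so that the handles have comparable volumes. We describe the eigenvalues through primitives of least norm, following Dodziuk \cite{D} and McGowan \cite{McG}, and we show that the rescaled inverse of (\ref{pb}) converges in norm to an operator $\sum_\beta\ell_\beta\,h_\beta\otimes h_\beta$ (Theorem \ref{conv} and formula (\ref{dual})). The weights $\ell_\beta$ are set by the thicknesses, and the $h_\beta$ form a basis of a lattice of harmonic forms.

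The main point is that handle slides, as in the basis theorem of \cite[\S7]{M}, produce every basis of this lattice without changing the body or the isotopy class of the domain (Proposition \ref{slides}). We pick a basis having $m^2$ vectors which point almost into a fixed subspace of dimension $m$. The thicknesses alone then control all the entries of a symmetric $m\times m$ matrix. Exact multiplicities follow from the stability argument of Colin de Verdi\`ere \cite{C1,C2}. The volume is supplied by a long thin tube, a device used in \cite{GP,G}. Theorems \ref{TH2} and \ref{TH3} are proved in Sections \ref{S3} and \ref{S4}.
\medskip

When the Riemannian metric may vary, multiple eigenvalues on forms were studied by Jammes. He obtained double eigenvalues in \cite{J1}, arbitrary multiplicities in dimension at least six and in degrees below the middle one in \cite{J2}, and arbitrary multiplicities for the Witten Laplacian in dimension at least four in \cite{J3}. These results do not give flat metrics, nor arbitrary multiplicities for coexact $1$-forms on a given three-manifold. For Euclidean domains, Chen, Long and Zhang \cite{CLZ} recently prescribed the multiplicities of finitely many Dirichlet eigenvalues after the first. Thin handles for differential forms on manifolds were analyzed by Ann\'e and Colbois \cite{AC}.

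\section{The case of prescribed volume}\label{S2}

Forms defined on an open set are extended by zero to $\R^N$, and $\|\cdot\|$, $(\cdot,\cdot)$ refer to $L^2(\R^N)$. We write $h\otimes h$ for the operator $(\cdot,h)h$. For a bounded Lipschitz open set $X$, let $W^p(X)$ be the space of $L^2$ $p$-forms whose exterior derivative in $X$ is in $L^2$, and set
$$Z^p(X)=\{\varphi\in W^p(X):d\varphi=0\},\qquad E^{p+1}(X)=dW^p(X).$$
The space $E^{p+1}(X)$ is closed, and the map which sends $u\in E^{p+1}(X)$ to its primitive orthogonal to $Z^p(X)$ is compact \cite{P}. We call this map $T_p(X)$, and extend it by zero on $E^{p+1}(X)^\perp$. Put
$$G_p(X)=T_p(X)T_p(X)^*.$$
If $X$ is smooth, the nonzero eigenvalues of $G_p(X)$ are the numbers $1/\mu_{p,k}(X)$. Those of $G_p(tX)$ are $t^2$ times those of $G_p(X)$.

\begin{Proposition}\label{cont}
Let $F_j$ be orientation preserving homeomorphisms of $\R^N$, uniformly bi-Lipschitz, such that $F_j\to\mathrm{id}$ locally uniformly and $DF_j\to I$ almost everywhere. If $X$ and $X_j=F_j(X)$ are bounded Lipschitz open sets, then $G_p(X_j)\to G_p(X)$ in operator norm.
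\end{Proposition}

\begin{proof}
Let $S_j$ be the pull-back by $F_j$. The operators $S_j^{\pm1}$ are uniformly bounded. They converge strongly to $I$, as one checks on continuous forms with compact support. Their adjoints are conjugate to $S_j^{\mp1}$ by the Hodge star, so they also converge strongly to $I$.

For a closed subspace $Y$, one has $(S_j^{-1}Y)^\perp=S_j^*(Y^\perp)$. Hence the orthogonal projections onto $S_j^{-1}Y$ converge strongly to the orthogonal projection $\Pi_Y$ onto $Y$. This applies to $Z^p(X_j)=S_j^{-1}Z^p(X)$ and to $E^{p+1}(X_j)=S_j^{-1}E^{p+1}(X)$. Now
$$T_p(X_j)=\big[(I-\Pi_{Z^p(X_j)})S_j^{-1}\big]\;T_p(X)\;\big[S_j\Pi_{E^{p+1}(X_j)}\big].$$
The first factor and the adjoint of the last one converge strongly, and the middle factor is compact. So $T_p(X_j)\to T_p(X)$ in norm.
\end{proof}

We now describe the thin multidomain. Let $H$ be a bounded open set with smooth boundary, possibly disconnected. A finite family $\{D_\beta\}$ of disjoint, smoothly embedded, oriented closed discs, of dimensions between $1$ and $N-1$, is called \emph{admissible} if $D_\beta\cap\overline H=\partial D_\beta$ and each $D_\beta$ meets $\partial H$ orthogonally. Let $I_p$ be the set of indices with $\dim D_\beta=p+1$.

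Prolong $D_\beta$ slightly into $H$, to a disc $D_\beta^+$. Near $\partial D_\beta$ use coordinates $(z,s)\in\partial D_\beta\times(-s_0,s_0)$, with $s\ge0$ on $D_\beta$. Fix tubular charts $\Psi_\beta(x,y)$, for $x\in D_\beta^+$ and $y$ near $0$ in $\R^{N-\dim D_\beta}$, with disjoint images, such that:

$\bullet$ $\Psi_\beta(x,0)=x$, and $\Psi_\beta(x,y)\in H$ if and only if $x\notin D_\beta$;

$\bullet$ the Euclidean metric equals the product metric along $D_\beta\times\{0\}$.

\noindent To get such charts, apply to an orthonormal normal frame of $D_\beta^+$ the exponential map of an auxiliary metric for which $\partial H$ is totally geodesic.

Given positive weights $\ell=(\ell_\beta)$ and a small $\sigma>0$, let $\omega_\beta$ be the open ball centered at $y=0$ with
\begin{equation}\label{section}
|\omega_\beta|=\sigma\,|D_\beta|/\ell_\beta,
\end{equation}
and define the handle $P_\beta=\Psi_\beta(D_\beta\times\omega_\beta)$.

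We may also add a \emph{tail} $P_0=\Psi_0([0,L)\times\omega_0)$, attached to $H$ along $\{0\}\times\omega_0$ only. Here $\omega_0=\sigma^{1/(N-1)}\omega$, for a fixed smooth bounded convex neighborhood $\omega$ of $0$ in $\R^{N-1}$. The length $L>s_0$ and the smooth embedding $\Psi_0$ may depend on $\sigma$, under the following conditions. For $|s|<s_0$, $\Psi_0$ is a fixed chart as above. The closure of $P_0$ avoids the other charts, and meets $\overline H$ only at $s=0$. Finally, the Euclidean metric on $P_0$ is equivalent to the product metric, with constants independent of $\sigma$. The index $0$ belongs to no $I_p$.

The union $X_\sigma(\ell)$ of $H$, the handles and the tail (if any) is a bounded Lipschitz open set.

Let $\mathcal H^p=Z^p(H)\cap E^p(H)^\perp$, with $E^0(H)=\{0\}$. This space has finite dimension, its elements are smooth on $\overline H$, and it represents the real cohomology of $\overline H$ in degree $p$ (see \cite{S}). Define
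$$J:\mathcal H^p\to\R^{I_p},\qquad (Jh)_\beta=\ell_\beta^{-1/2}\int_{\partial D_\beta}h.$$
Let $J^+$ be the inverse of $J:(\ker J)^\perp\to\operatorname{ran}J$, extended by zero on $(\operatorname{ran}J)^\perp$. Put
$$M_p(\ell)=J^+(J^+)^*.$$
This is the inverse of $J^*J$ on the orthogonal complement of $\ker J$ in $\mathcal H^p$. We regard it as an operator on $L^2$, vanishing on the orthogonal complement of that space.

\begin{Theorem}\label{conv}
Let $0\le p\le N-1$, and assume $p\ge1$ if there is a tail. Then
$$\lim_{\sigma\to0}\big\|\sigma G_p(X_\sigma(\ell))-M_p(\ell)\big\|=0,$$
uniformly for $\ell$ in any compact set of positive weights.
\end{Theorem}

\begin{proof}
Write $X=X_\sigma(\ell)$ and $T=T_p(X)$. Constants and remainders below are uniform in $\ell$, and constants do not depend on $\sigma$. We divide the argument into three steps.

\smallskip
\noindent\underline{Step 1.} Forms on the handles.

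Let $(\cdot,\cdot)_\beta$ be the scalar product on $P_\beta$ for the product metric. For $\beta\in I_p$, it differs from the Euclidean one by a relative error $o(1)$. Let $e_\beta$ be the $(p+1)$-form on $P_\beta$ obtained by pulling back the volume form of $D_\beta$ and dividing by $(|D_\beta||\omega_\beta|)^{1/2}$. Thus $(e_\beta,e_\beta)_\beta=1$. For $c\in\R^{I_p}$, put $e(c)=\sum c_\beta e_\beta$.

Fix a smooth cut-off $\chi$, with $\chi=1$ near $0$ and $\chi(s)=0$ for $s\ge s_0/2$. For $\varphi\in W^p(H)$ and $0<\tau\le1$, let $\E_\tau\varphi$ be equal to $\varphi$ on $H$. On each $P_\beta$, tail included, let it be $\chi(s/\tau)$ times the pull-back of $\varphi$ by the reflection $s\mapsto-s$. Write $\E=\E_1$. For smooth $\varphi$ the tangential traces agree at $s=0$. By density, $\E_\tau\varphi\in W^p(X)$ for all $\varphi\in W^p(H)$. If $C_\sigma\subset H$ is the union of the reflected collars, then $|C_\sigma|\le C\sigma$ and
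\begin{equation}\label{ext}
\begin{array}{l}
\|\E_\tau\varphi\|_{L^2(X\setminus H)}\le C\|\varphi\|_{L^2(C_\sigma)},\\[4pt]
\|d\E_\tau\varphi\|_{L^2(X\setminus H)}\le C\big(\|d\varphi\|+\tau^{-1}\|\varphi\|_{L^2(C_\sigma)}\big).
\end{array}
\end{equation}

For $\beta\in I_p$ we have two identities. First,
\begin{equation}\label{st1}
(d\psi,e_\beta)_\beta=0\quad\hbox{if }\psi\in W^p(X)\hbox{ vanishes on }H.
\end{equation}
Indeed, $\int_{P_\beta}d\psi\wedge f(y)\,dy=0$ for $f\in C_c^\infty(\omega_\beta)$, because $f(y)\,dy$ is closed and can be cut off inside $H$. One then lets $f\to1$. Second, if $\zeta\in Z^p(H)$ has component $h$ in $\mathcal H^p$, then
\begin{equation}\label{st2}
(d\E\zeta,e_\beta)_\beta=\sqrt\sigma\,(Jh)_\beta.
\end{equation}
For smooth $\zeta$ this follows from (\ref{section}) and from Stokes' formula on each slice $D_\beta\times\{y\}$. Smooth closed forms are dense in $Z^p(H)$, which gives the general case.

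Next, we claim that a closed $L^2$ form $v$ of degree $p+1$ on $X$, which vanishes on $H$, can be written as
\begin{equation}\label{dec}
v=d\psi+\sum_{\beta\in I_p}(v,e_\beta)_\beta\,e_\beta,\qquad \psi\in W^p(X),\quad\psi|_H=0,\quad\|\psi\|\le C\|v\|.
\end{equation}
We work on one $P_\beta$, with the product metric. Take the eigenforms of the Hodge Laplacian of $D_\beta$ with relative conditions, and those of $\omega_\beta$ with absolute conditions. For the tail, take the relative condition at $0$ and the absolute one at $L$. The exterior products of these eigenforms form an orthogonal basis, and $d$ and $\delta$ preserve each of the resulting eigenspaces.

If $\theta$ is such a product, of degree $p+2$, then $(v,\delta\theta)_\beta=0$. In fact, an eigenform with absolute conditions can be approximated, in the graph norm of $\delta$, by forms vanishing near the boundary where those conditions are imposed. The corresponding products extend to test forms on $X$, and $v$ is closed and vanishes on $H$. It follows that the component $v_\lambda$ of $v$ in each eigenspace is closed. For $\lambda>0$, therefore,
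$$v_\lambda=d(\lambda^{-1}\delta v_\lambda),\qquad\|\lambda^{-1}\delta v_\lambda\|_\beta=\lambda^{-1/2}\|v_\lambda\|_\beta .$$
These primitives are mutually orthogonal, and have zero tangential trace at $s=0$.

On a handle, the positive eigenvalues are bounded below independently of $\sigma$, and the kernel is spanned by the volume form of $D_\beta$. On the tail, a product of degree $p+1\ge2$ has a factor of positive degree on the convex set $\omega_0$. So its eigenvalue is at least $C^{-1}\sigma^{-2/(N-1)}$, whatever $L$ is. Summing over $\lambda>0$ proves (\ref{dec}).

\smallskip
\noindent\underline{Step 2.} We show that, for $c\in\operatorname{ran}J$, the form $e(c)$ is exact on $X$ and
\begin{equation}\label{prim}
\big\|\sqrt\sigma\,Te(c)-J^+c\big\|\le C\sqrt\sigma\,|c|.
\end{equation}

Let $h=J^+c$. Since $\|h\|_{L^\infty}\le C|c|$, we have $\|h\|_{L^2(C_\sigma)}\le C\sqrt\sigma|c|$. Apply (\ref{dec}) to $v=d\E h$. By (\ref{ext}) and (\ref{st2}),
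$$\sqrt\sigma\,e(c)=d(\E h-\psi),\qquad\|\E h-\psi-h\|\le C\sqrt\sigma\,|c|.$$
The form $\sqrt\sigma\,Te(c)$ is the projection of $\E h-\psi$ onto $Z^p(X)^\perp$. So it is enough to check that $h$ is orthogonal to $Z^p(X)$.

If $\zeta\in Z^p(X)$, then $\zeta-\E(\zeta|_H)$ vanishes on $H$. By (\ref{st1}) and (\ref{st2}), the component of $\zeta|_H$ in $\mathcal H^p$ lies in $\ker J$. Hence $(h,\zeta)=0$.

\smallskip
\noindent\underline{Step 3.} Passage to the limit.

Let $u=d\varphi_0\in E^{p+1}(X)$, with $\|u\|\le1$, and put $\varphi=T_p(H)(u|_H)$. By (\ref{ext}) and (\ref{dec}),
\begin{equation}\label{split}
u=d(\E\varphi+\psi)+e(c),\qquad c_\beta=(u-d\E\varphi,e_\beta)_\beta,\qquad\|\E\varphi+\psi\|+|c|\le C.
\end{equation}
The form $\zeta=\varphi_0|_H-\varphi$ is closed, and $\varphi_0-\E\varphi-\E\zeta$ vanishes on $H$. By (\ref{st1}), $c_\beta=(d\E\zeta,e_\beta)_\beta$. By (\ref{st2}), then, $c\in\operatorname{ran}J$.

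Since $T_p(H)$ is compact and $|C_\sigma|\to0$, we have $\|\varphi\|_{L^2(C_\sigma)}\le\epsilon_\sigma$, where $\epsilon_\sigma\to0$ does not depend on $u$. The norm of $e_\beta$ on $\{0<s<\tau s_0\}$ is at most $C\sqrt\tau$. Thus (\ref{st1}) and (\ref{ext}) give
$$|(d\E\varphi,e_\beta)_\beta|=|(d\E_\tau\varphi,e_\beta)_\beta|\le C\sqrt\tau\,(1+\tau^{-1}\epsilon_\sigma).$$
Taking $\tau=\epsilon_\sigma$, we find $c=Ru+o(1)$, where $(Ru)_\beta=(u,e_\beta)$. From (\ref{prim}) and (\ref{split}) we deduce
$$\sqrt\sigma\,Tu=J^+Ru+o(1),$$
uniformly in $u$.

If instead $u\perp E^{p+1}(X)$, then $Ru\perp\operatorname{ran}J$ by Step 2, and $Tu=J^+Ru=0$. Consequently $\|\sqrt\sigma\,T-J^+R\|\to0$. The $e_\beta$ have disjoint supports and their norms tend to $1$, so $RR^*\to I$. Hence $\sigma TT^*\to J^+(J^+)^*$.
\end{proof}

\begin{Corollary}\label{smooth}
Fix a compact set of positive weights. For every small $\sigma$, the edges of $X_\sigma(\ell)$ can be rounded so as to obtain open sets $\Omega_\sigma(\ell)$ with smooth boundary, within distance $1$ of $X_\sigma(\ell)$, such that $G_p(\Omega_\sigma(\ell))$ and $|\Omega_\sigma(\ell)|$ are continuous in $\ell$ and, for all $p$,
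$$\|G_p(\Omega_\sigma(\ell))-G_p(X_\sigma(\ell))\|\le1,\qquad\big||\Omega_\sigma(\ell)|-|X_\sigma(\ell)|\big|\le1.$$
In particular, Theorem \ref{conv} holds for $\Omega_\sigma(\ell)$.
\end{Corollary}

\begin{proof}
Fix $\sigma$ and one weight $\ell^0$. The flows of the fields $y\cdot\partial_y$, cut off inside the charts $\Psi_\beta$, give diffeomorphisms $F_\ell$ of $\R^N$, smooth in $\ell$, with $F_\ell(X_\sigma(\ell^0))=X_\sigma(\ell)$.

Near an edge, $X_\sigma(\ell^0)$ is, in smooth coordinates, the product of the edge with a plane sector of angle $\pi/2$ or $3\pi/2$. Choose a bi-Lipschitz map of the plane, equal to the identity outside a disc, which rounds the sector. Rescaling it by $1/j$ gives uniformly bi-Lipschitz maps $\Theta_j$ of $\R^N$ which round $X_\sigma(\ell^0)$, and which are the identity outside shrinking neighborhoods of the edges.

Put $\Omega_\sigma(\ell)=F_\ell\Theta_j(X_\sigma(\ell^0))$. Continuity in $\ell$ follows from Proposition \ref{cont}. The same proposition, applied along arbitrary convergent sequences of weights, shows that the estimates hold uniformly in $\ell$ when $j$ is large.
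\end{proof}

The next result gives the freedom that we need in the choice of the discs. Isotopy extension and uniqueness of tubular neighborhoods are used in their standard forms (see \cite{Hi}).

\begin{Proposition}\label{slides}
Let $\Omega_0$ be a smooth domain and $g\ge2$. There are a smooth domain $H$ and, for $1\le p\le N-2$, subgroups $\Gamma_p\subset H_p(\overline H;\R)$, each generated by $g$ linearly independent classes, with the following property. For every choice of bases of the groups $\Gamma_p$, there is an admissible family of discs of dimensions $2,\dots,N-1$ such that $\{[\partial D_\beta]\}_{\beta\in I_p}$ is the chosen basis of $\Gamma_p$, and such that $\Omega_\sigma(\ell)$, with or without a tail, is isotopic to $\Omega_0$.
\end{Proposition}

\begin{proof}
Take a boundary chart in which $\Omega_0$ is $\{x_N<0\}$. For each $p$, take $g$ small round spheres $\Sigma_\beta$ of dimension $N-p-1$, centered on $\{x_N=0\}$ and orthogonal to it. All these spheres are to lie in disjoint balls. Remove from $\Omega_0$ thin tubular neighborhoods of them and round the corners. The resulting set $H$ is connected, since the spheres have codimension at least two.

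Up to rounding, $\overline\Omega_0$ is the union $U$ of $\overline H$ and of handles whose cores $D_\beta$ are normal discs to the spheres $\Sigma_\beta$. For $\alpha,\beta\in I_p$, the linking number of $\partial D_\beta$ with $\Sigma_\alpha$ is $\pm\delta_{\alpha\beta}$. As $\Sigma_\alpha$ avoids $\overline H$, the classes $[\partial D_\beta]$, $\beta\in I_p$, are independent. Let $\Gamma_p$ be the group that they generate.

Any basis of $\Gamma_p$ is reached by reversing orientations and by moves
\begin{equation}\label{move}
[\partial D_\beta]\longmapsto[\partial D_\beta]\pm[\partial D_\alpha],\qquad\alpha,\beta\in I_p,\quad\alpha\ne\beta.
\end{equation}
We realize such a move by changing only the handle $\beta$.

Consider the component of $\partial H$ which carries the handles, and let $Y$ be the complement in it of all the attaching regions. The set $Y$ is also obtained from one component of $\partial U$, by deleting tubular neighborhoods of the belt spheres of the handles. These spheres have codimension at least two in $\partial U$, so $Y$ is connected.

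Let $U_\beta$ be the union of $\overline H$ and of all the handles except $\beta$. A parallel copy $S\subset Y$ of $\partial D_\alpha$ bounds a disc in $\partial U_\beta$, running over the handle $\alpha$. Join $\partial D_\beta$ to $S$ by an arc through $Y$, outside this disc, and form the connected sum of the two spheres along the arc. The new sphere lies in $\partial H$, avoids the other handles, and has one of the two classes in (\ref{move}).

Both signs can be obtained. If $p\le N-3$, a half twist of the connecting tube changes the sign. If $p=N-2$, the spheres are two-sided hypersurfaces of the oriented manifold $\partial H$. The sign is then changed by taking $S$ on the other side of $\partial D_\alpha$, while leaving $\partial D_\beta$ from the same side. This is possible because $Y$ is connected.

The new sphere is isotopic to $\partial D_\beta$ in $\partial U_\beta$, by pushing it across the disc bounded by $S$. Extend this isotopy to $\partial U_\beta$ and then, through a two-sided collar, to an isotopy of $\R^N$ which preserves $U_\beta$. Replace the handle $\beta$ by its image and make it thinner. The new union is isotopic to $U$, so the procedure can be repeated.

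At the end, adjust the discs so that they meet $\partial H$ orthogonally. The isotopy class of the rounded union depends neither on the thicknesses nor on the charts. A tail does not change it either, since a tail can be retracted along itself.
\end{proof}

For $H$ as in Proposition \ref{slides}, let $\mathcal K_p$ be the orthogonal complement, in $\mathcal H^p$, of the forms whose periods on $\Gamma_p$ vanish. The elements of $\mathcal K_p$ with integer periods on $\Gamma_p$ form a lattice $\mathcal L_p$ of rank $g$, which does not depend on the discs. Every basis $\{h_\beta\}$ of $\mathcal L_p$ is dual to a basis of $\Gamma_p$. For the corresponding discs we have $J^+c=\sum\ell_\beta^{1/2}c_\beta h_\beta$, and therefore
\begin{equation}\label{dual}
M_p(\ell)=\sum_{\beta\in I_p}\ell_\beta\;h_\beta\otimes h_\beta .
\end{equation}

The last ingredient is a form of the stability argument of \cite{C1,C2}. For finitely many degrees $p$, let $L_p$ be an $m$-dimensional space of $L^2$ $p$-forms, and let $A_p\ge2\rho I$ be a symmetric operator on $L_p$, where $\rho>0$. Let $\mathcal B$ be the set of families $B=(B_p)$ of symmetric operators on the spaces $L_p$ with $\|B_p-A_p\|\le\rho$. We extend $B_p$ by zero on $L_p^\perp$.

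\begin{Proposition}\label{brouwer}
There is $\eta>0$ with the following property. Let $K_p(B)$ be compact nonnegative self-adjoint operators, norm continuous in $B\in\mathcal B$, with $\|K_p(B)-B_p\|\le\eta$. Then, for some $B\in\mathcal B$ and all $p$, the $m$ largest eigenvalues of $K_p(B)$ are those of $A_p$, and the other eigenvalues are less than $1/\Lambda$.
\end{Proposition}

\begin{proof}
Let $\eta<\min\{\rho/4,1/\Lambda\}$. By the min-max principle, $K_p(B)$ has $m$ eigenvalues not less than $3\rho/4$, and the others are at most $\eta$. By the Riesz formula, the spectral projection $\Pi$ for the first group is continuous in $B$, and $\|\Pi-\Pi_{L_p}\|\le C\eta$.

Let $i$ be the inclusion of $L_p$ in $L^2$. For small $\eta$, the map $O=\Pi i\,(i^*\Pi i)^{-1/2}$ is an isometry from $L_p$ onto the range of $\Pi$, and $\|O-i\|\le C\eta$. Then $\Phi_p(B)=O^*K_p(B)O$ is continuous in $B$, its eigenvalues are the $m$ largest eigenvalues of $K_p(B)$, and $\|\Phi_p(B)-B_p\|\le C\eta$.

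If $C\eta\le\rho$, the map $B\mapsto(A_p+B_p-\Phi_p(B))_p$ sends the compact convex set $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $\Phi_p(B)=A_p$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Apply Proposition \ref{slides} with $g=m+m^2$. For each $p\in\{1,\dots,N-2\}$, take a basis
$$h_1,\dots,h_m,\quad k_1,\dots,k_{m^2}$$
of $\mathcal L_p$; we omit the index $p$ on these forms. Let $L_p$ be the real span of $h_1,\dots,h_m$, let $f_1,\dots,f_m$ be an orthonormal basis of $L_p$, and define $A_pf_i=f_i/a_{p,i}$. Put
$$\kappa=\frac1{2m}\min_p\frac1{a_{p,m}},$$
fix $0<\rho\le\kappa/2$, and let $\eta$ be given by Proposition \ref{brouwer}.

Denote by $w_1,\dots,w_{m^2}$ the unit vectors $f_i$ and $(f_i\pm f_j)/\sqrt2$, $i<j$. If $(b_{ij})$ is the matrix of $B_p$, give $f_i$ the coefficient $b_{ii}-(m-1)\kappa$, and give $(f_i\pm f_j)/\sqrt2$ the coefficient $\kappa\pm b_{ij}$. These coefficients $t_\alpha(B)$ are continuous and positive on $\mathcal B$, and
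\begin{equation}\label{rankone}
B_p=\sum_{\alpha=1}^{m^2}t_\alpha(B)\,w_\alpha\otimes w_\alpha .
\end{equation}

For a large integer $n$, let $v_\alpha$ be a point of $\Z h_1+\dots+\Z h_m$ nearest to $nw_\alpha$, and set $k'_\alpha=k_\alpha+v_\alpha$. Then
$$h_1,\dots,h_m,\quad k'_1,\dots,k'_{m^2}$$
is again a basis of $\mathcal L_p$. Since $k'_\alpha-nw_\alpha$ stays bounded, $k'_\alpha/\|k'_\alpha\|\to w_\alpha$ as $n\to\infty$. Give $k'_\alpha$ the weight $t_\alpha(B)/\|k'_\alpha\|^2$, and give each $h_i$ the weight $1/n$. This defines positive weights $\ell(B)$, continuous in $B$. By (\ref{dual}) and (\ref{rankone}), we can fix $n$ so that
\begin{equation}\label{close}
\|M_p(\ell(B))-B_p\|\le\eta/2\qquad\hbox{for all }p\hbox{ and all }B\in\mathcal B.
\end{equation}
We now fix the discs which Proposition \ref{slides} associates with these bases.

Choose a smooth embedded half-line which leaves $\partial H$ orthogonally, otherwise avoids $\overline H$ and the discs, and is eventually straight and directed along the positive $x_N$-axis. It exists because every component of $\partial U$ contains points of $\partial H$ away from the handles. Take the tail along this half-line, with $\omega$ a ball of volume one and $L=V\sigma^{-1-N/2}$. Then, uniformly in $B$,
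\begin{equation}\label{vol}
\lim_{\sigma\to0}\sigma^{N/2}\,|\Omega_\sigma(\ell(B))|=V.
\end{equation}
Put
$$t(B)=\big(V/|\Omega_\sigma(\ell(B))|\big)^{1/N},\qquad K_p(B)=t(B)^2\,G_p(\Omega_\sigma(\ell(B))).$$
By (\ref{vol}), $t(B)^2/\sigma\to1$ uniformly. By Corollary \ref{smooth} and (\ref{close}), the operators $K_p(B)$ satisfy the assumptions of Proposition \ref{brouwer} when $\sigma$ is small. For the $B$ given by that proposition, the domain $\Omega=t(B)\,\Omega_\sigma(\ell(B))$ is isotopic to $\Omega_0$, has volume $V$, and satisfies (\ref{goal}).
\end{proof}

\section{The case of a prescribed container}\label{S3}

Theorem \ref{conv} only requires the metric of the tail to be uniformly equivalent to a product. We can therefore fold the tail so that it almost fills $Q$.

\begin{proof}[Proof of Theorem \ref{TH2}]
Choose finitely many disjoint closed cubes in $Q$, of total volume greater than $V$. Choose one more cube $Q_0$, whose closure lies in $Q$ and avoids them. We may assume $Q_0=(0,b)^N$. Since $Q\setminus\{0\}$ is connected, the first cubes can be shrunk and moved into $Q_0$ by a diffeomorphism with compact support in $Q\setminus\{0\}$. Its inverse $\Theta$ satisfies $|\Theta(Q_0)|>V$.

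Take a smooth convex set $\omega$, with closure in $(-\frac12,\frac12)^{N-1}$ and invariant under the coordinate reflections, so large that
\begin{equation}\label{fill}
|\omega|\,|\Theta(Q_0)|>V.
\end{equation}

Keep $H$, the discs, the weights and the half-line from the proof of Theorem \ref{TH1}. After a translation, $\overline H$ and all the fixed charts lie in $\{x_N<-1\}$, and the half-line meets $\{x_N\ge-1\}$ exactly in $\{0\}\times[-1,\infty)$. We choose its normal frame to be the coordinate frame on this part.

Let $r=\sigma^{1/(N-1)}$. Consider the parallel cylinders
$$r(j+\omega)\times[0,b\sigma^{-1/2}],\qquad j\in\{0,1,\dots,\lfloor b\sigma^{-1/2}/r\rfloor\}^{N-1}.$$
Order the indices $j$, starting from $0$, so that consecutive indices are neighbors. Join consecutive cylinders by U-turns, alternately at the top and at the bottom.

Each U-turn is a rigid copy of one of finitely many models, scaled by $r$. A model is obtained by sweeping $\omega$ along a smoothed semicircle of radius $1/2$, with straight ends. Since $\overline\omega\subset(-\frac12,\frac12)^{N-1}$, it can be taken embedded, and such that its horizontal projection lies inside the union of the two unit cells concerned. The U-turns are then disjoint. Together with the initial piece along the half-line, we obtain one smooth embedded tube, whose metric is equivalent to the product metric uniformly in $\sigma$.

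Apply to this tube the map $x\mapsto\sigma^{-1/2}\Theta(\sigma^{1/2}x)$. This map is uniformly bi-Lipschitz, and it is the identity on any given ball when $\sigma$ is small. So the image is still an allowed tail.

After dilation by $\sigma^{1/2}$, the indicator function of the original tube converges weakly-$*$ to $|\omega|\mathbf 1_{Q_0}$. Hence the volume of the image, multiplied by $\sigma^{N/2}$, tends to $|\omega||\Theta(Q_0)|$. By (\ref{fill}), we can cut the tail at the length for which its volume is $V\sigma^{-N/2}$.

Now (\ref{vol}) holds, and the proof of Theorem \ref{TH1} applies unchanged. For small $\sigma$, the sets $\sigma^{1/2}\Omega_\sigma(\ell(B))$ lie in a fixed compact subset of $Q$. Since $t(B)/\sigma^{1/2}\to1$ uniformly, the closure of the final domain lies in $Q$.
\end{proof}

\section{The case of free volume}\label{S4}

In this section there is no tail, so Theorem \ref{conv} holds in all degrees. For the degree $0$ we use a complete graph, as in \cite{C2}, and we include a proof of the algebraic fact needed.

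\begin{Proposition}\label{graph}
There is a symmetric matrix $W$ of order $m+1$, with zero row sums and strictly negative off-diagonal entries, whose eigenvalues are $0,a_{0,1},\dots,a_{0,m}$.
\end{Proposition}

\begin{proof}
For $1\le j\le m$, let $\Pi_j$ be the orthogonal projection onto the vectors of $\R^{m+1}$ which have zero sum and are supported in the first $j+1$ coordinates. These projections are nested, $\Pi_j$ has rank $j$, and its off-diagonal entries are $0$ or $-1/(j+1)$. With $a_{0,0}=0$, put
$$W=\sum_{k=1}^m(a_{0,k}-a_{0,k-1})\,\Pi_{m+1-k}.$$
This matrix has the required eigenvalues, and its off-diagonal entries are at most $-a_{0,1}/(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
(i) Follow the proof of Theorem \ref{TH1} without the tail, and with $t(B)=\sigma^{1/2}$. This gives (\ref{goal}) for $1\le p\le N-2$. The sets $I_0$ and $I_{N-1}$ are empty. So $\sigma G_0$ and $\sigma G_{N-1}$ tend to zero in norm, uniformly in $B$, and the two remaining inequalities hold for small $\sigma$.

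(ii) Apply Proposition \ref{slides} to a ball $\Omega_0$, with $g=m+m^2$, and call $H_0$ the body obtained. Let $H$ be the union of $H_0$ and of $m$ balls $H_1,\dots,H_m$ with disjoint closures, each of volume $v=|H_0|$. The spaces $\mathcal H^p$ and the lattices $\mathcal L_p$, $p\ge1$, are those of $H_0$.

Identify $\mathcal H^0$ with $\R^{m+1}$ through the orthonormal basis $v^{-1/2}\mathbf 1_{H_i}$. Let $L_0$ be the subspace of vectors with zero sum, and let $A_0$ be the inverse on $L_0$ of the matrix $W$ of Proposition \ref{graph}. For $B_0$ near $A_0$, let $W(B_0)$ be the inverse of $B_0$ on $L_0$, extended by zero on the constants. Take $\rho\le\kappa/2$ so small that $A_0\ge2\rho I$, and that $W(B_0)$ has negative off-diagonal entries whenever $\|B_0-A_0\|\le\rho$. Let $\eta$ be given by Proposition \ref{brouwer} for the degrees $0,\dots,N-2$; it does not depend on the positions of the balls.

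Choose the discs of dimensions $2,\dots,N-1$ and their weights as in the proof of Theorem \ref{TH1}, and place the balls away from them. The exterior of the union of $H_0$ and its handles is connected, and $N\ge3$. We can therefore join every pair $H_i$, $H_j$ by an arc, so that the arcs and the discs form an admissible family. Give this arc the weight
$$\ell_{ij}(B)=-\frac1{v\,W(B_0)_{ij}}>0.$$
In degree $0$ we then have $J^*J=W(B_0)$, because both matrices have zero row sums and the same off-diagonal entries. Thus $M_0(\ell(B))=B_0$. The arcs do not enter $M_p$ for $p\ge1$, so (\ref{close}) holds for all $p\in\{0,\dots,N-2\}$.

For small $\sigma$, Proposition \ref{brouwer} applies to $K_p(B)=\sigma G_p(\Omega_\sigma(\ell(B)))$. The resulting set $\Omega=\sigma^{1/2}\Omega_\sigma(\ell(B))$ is a smooth domain which satisfies (\ref{goal}) in all these degrees. As in (i), $\mu_{N-1,1}(\Omega)>\Lambda$.
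\end{proof}

\end{document}
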